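\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SMT}{\mathrm{SMT}}

\begin{document}

\title{Optimal Brownian stopping for power costs without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

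\begin{abstract}
We study the stopping times that minimize or maximize $\E|B_0-B_\tau|^\alpha$ when Brownian motion in $\R^d$ starts with law $\mu$ and must be stopped with law $\nu$, both compactly supported. Suppose that $d\ge3$, that $\mu$ is absolutely continuous and that $\nu$ is arbitrary. We show that the minimizer for $0<\alpha<2$, and the maximizer for $\alpha>2$ or $0<\alpha\le1$, is unique and is the hitting time of a barrier, apart from the mass that does not move. For $\alpha>1$ the stochastic twist condition fails, and uniqueness was previously known under radial symmetry. We also treat both problems, for all $\alpha\neq2$, when the marginals are rotation invariant in three of the coordinates. In the plane we obtain partial results, and we show that radial symmetry alone does not imply uniqueness.
\end{abstract}

\subjclass[2020]{Primary 60G40, 49Q22; secondary 31B15, 60J45}
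\keywords{Skorokhod embedding, optimal transport, monotonicity, Jensen measures, polar sets}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fix $d\ge2$ and two compactly supported probability measures $\mu,\nu$ on $\R^d$. For a Brownian motion $(B_t)_t$ with $B_0\sim\mu$, put
\[
\cT(\mu,\nu)=\{\tau \mid \tau\text{ is a stopping time},\ B_\tau\sim\nu,\ \E[\tau]<\infty\}.
\]
We assume throughout that this set is not empty. Given $0<\alpha\ne2$, our subject is the problem
\begin{equation}\label{opt}
\text{Minimize / Maximize}\quad \E\,|B_0-B_\tau|^\alpha\quad\text{over}\quad\tau\in\cT(\mu,\nu).
\end{equation}
The exponent $2$ is left out because it gives all competitors the same cost.

Stopping times may be \emph{randomized}: they refer to the usual augmentation of the filtration generated by $B$ and by an independent uniform variable known at time $0$. Two of them are identified if they give the same law to $(B,\tau)$. We say that $\tau$ is of \emph{barrier type} if there is a Borel set $R\subset\R^d\times\R^d$ such that, almost surely,
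\begin{equation}\label{barrier}
\text{either}\quad\tau=0\quad\text{or}\quad\tau=\inf\{t>0 \mid (B_0,B_t)\in R\}.
\end{equation}
If $\mu\wedge\nu=0$, the first alternative has probability zero, and $\tau$ is a non-randomized hitting time. The question is whether \eqref{opt} has a unique solution, and whether this solution is of barrier type.

The pairs for which $\cT(\mu,\nu)\neq\emptyset$ were characterized by Rost \cite{Ro}; see \cite{Ob} for the history of the Skorokhod embedding problem. Beiglb\"ock, Cox and Huesmann \cite{BCH} brought the methods of mass transport to its optimal versions through their monotonicity principle. Ghoussoub, Kim and Lim \cite{GKL17} applied this principle to \eqref{opt}. Their main theorem asserts that the optimizer is unique and non-randomized when $d\geq2$, the marginals are radially symmetric, $\mu\wedge\nu=0$ and $\mu(\{0\})=0$. In the journal version \cite{GKL20} this is proved for $d\ge3$, under the further hypotheses $\mu\in H^{-1}$ and $\mu(\partial\operatorname{supp}\mu)=0$.

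Without symmetry, the closest results are those of Ghoussoub, Kim and Palmer \cite{GKP1,GKP2}. They solve the minimization problem for $\alpha=1$, for instance when both marginals have continuous densities. Under regularity hypotheses that give dual attainment, they also treat costs $c(x,y)$ satisfying the \emph{stochastic twist condition}
\begin{equation}\label{twist}
\E^y[\nabla_xc(x,B_\tau)]=\nabla_xc(x,y)\quad\Longrightarrow\quad\tau=0 .
\end{equation}
This condition fails for $|x-y|^\alpha$ whenever $\alpha>1$ (Remark \ref{notwist}), and general power costs are listed as open in \cite{GKL20}. Our main result removes the symmetry and asks for no regularity of $\nu$.

\begin{theorem}\label{main}
Suppose that $\mu$ is absolutely continuous, and consider one of the following:
\begin{enumerate}[\rm(i)]
\item $d\ge3$, the minimization problem, and $0<\alpha<2$;
\item $d\ge3$, the maximization problem, and $\alpha>2$ or $0<\alpha\le1$;
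\item $d=2$, and either problem with $\alpha=1$, or the maximization problem with $\alpha\ge3$.
\end{enumerate}
Then \eqref{opt} has exactly one solution, and it is of barrier type. If $d\ge4$ or $\alpha\le1$, absolute continuity may be replaced by the assumption that $\mu$ vanishes on sets of finite Hausdorff measure $\cH^{d-1}$.
\end{theorem}

So for $d\ge3$ and every $\alpha\ne2$, at least one of the two problems is settled for general marginals. A partial symmetry gives both, even for singular $\mu$.

\begin{theorem}\label{sym}
Let $d\ge3$. Suppose that $\mu,\nu$ are invariant under $O(3)$ acting on the first three coordinates, and that $\mu(\{x_1=x_2=x_3=0\})=0$. Then, for every $0<\alpha\ne2$, each of the two problems \eqref{opt} has exactly one solution, and it is of barrier type.
\end{theorem}

This covers all radial marginals with $d\geq3$ and $\mu(\{0\})=0$, with none of the other hypotheses of \cite{GKL17,GKL20}. The group $O(3)$ cannot be replaced by $O(2)$.

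\begin{theorem}\label{counter}
Let $d\ge2$, $0<\alpha\ne2$, and let $\mu$ be uniform on the unit circle of $\R^2\times\{0\}$. For each of the two problems \eqref{opt}, there is an $O(2)$-invariant $\nu$, with compact support disjoint from that of $\mu$, for which the problem has both a randomized and a non-randomized solution.
\end{theorem}

For $d=2$ these marginals are radial. Hence the planar case of the theorem stated in \cite{GKL17}, which is not claimed in \cite{GKL20}, is false.

One would like Theorem \ref{main} to hold for both problems, all $\alpha\ne2$ and all $d\ge2$. We neither prove nor disprove this. For $d\ge3$, the cases that remain are minimization with $\alpha>2$ and maximization with $1<\alpha<2$; see Remark \ref{open}.

The proofs use no dual optimizer. In Section \ref{s:mix} we write every embedding as a mixture of exit times, and in Section \ref{s:mono} we prove a monotonicity principle for the exit times that occur in an optimal mixture. Randomization can then take place only where \eqref{twist} is violated. The new point is that, although such violations exist, for almost every starting point they are confined to a polar set, which Brownian motion never visits. This rests on a concavity property of the cost and a Lipschitz estimate valid for arbitrarily irregular barriers (Section \ref{s:var}), combined with the coarea inequality (Section \ref{s:gen}). Section \ref{s:sym} deals with symmetric marginals.

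\section{Subharmonic martingales and mixtures of exit times}\label{s:mix}

Let $Q$ be a closed ball centered at $0$ that contains both supports. Let $O\supset Q$ be a concentric open ball, and $\theta$ the exit time from $O$. The Green function $G$ of $O$ is normalized by $Gf(x)=\E^x\int_0^\theta f(B_t)\,dt$ and is extended by zero outside $O\times O$. We write $\beta(y,r)$ for an open ball, and $T_A=\inf\{t>0\mid B_t\in A\}$.

We use the following classical facts \cite{AG,PS}. A set is polar if Brownian motion almost surely avoids it at all positive times. Compact sets of finite $\cH^{d-2}$ measure are polar, and in particular so are points. Superharmonic functions are continuous along Brownian paths. If $A$ is Borel and $T_A>0$, then $B_{T_A}$ is almost surely regular for $A$. Finally, if $A\supset O^c$, Hunt's identity holds:
\begin{equation}\label{hunt}
\E^x\,G(B_{T_A},y)=\E^y\,G(B_{T_A},x),\qquad x,y\in O .
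\end{equation}

For $x\in Q$, let $\cJ_x$ be the compact convex set of probability measures $p$ on $Q$ such that $Gp\le G(x,\cdot)$. By optional stopping, it contains the law of $B_\tau$ under $\P^x$ whenever $\tau\le\theta$ and $B_\tau\in Q$. Set
\[
\cE=\{(x,p)\mid x\in Q,\ p\text{ is an extreme point of }\cJ_x\}.
\]

\begin{theorem}[Mokobodzki \cite{Mo}; see also \cite{HN}]\label{moko}
Every extreme point of the convex set of positive measures $m$ on $O$ with $Gm\le G(x,\cdot)$ is the first entry distribution of a Borel set, for Brownian motion started at $x$ and killed on leaving $O$.
\end{theorem}

All these measures have mass at most one, so $\cJ_x$ is a face of that convex set, and the theorem applies to its extreme points.

\begin{definition}
An \emph{exit rule at $x$} is a pair $\ell=(x,p)\in\cE$ with $p\ne\delta_x$. Its domain and its exit time are
\[
D_\ell=\{x\}\cup\{y\in O\mid Gp(y)<G(x,y)\},\qquad T_\ell=\inf\{t>0\mid B_t\notin D_\ell\}.
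\]
\end{definition}

The set $\{(\ell,y)\mid y\in D_\ell\}$ is Borel. Note that $D_\ell$ need not be open.

\begin{lemma}\label{rule}
Let $\ell=(x,p)$ be an exit rule. Then $\P^y(T_\ell>0)=1$ for all $y\in D_\ell$, and $p(D_\ell)=0$. Under $\P^x$ we have $B_{T_\ell}\sim p$, and the expected occupation measure up to $T_\ell$ is equivalent to Lebesgue measure on $D_\ell$.
\end{lemma}

\begin{proof}
By Theorem \ref{moko} and the zero--one law, $p$ is the law of $B_{T_A}$ under $\P^x$, for a Borel set $A\supset O^c$ with $\P^x(T_A>0)=1$. If $y\in O$ is regular for $A$, then $y\neq x$, and $Gp(y)=G(x,y)$ by \eqref{hunt}. Hence $p(D_\ell)=0$, and $T_\ell\le T_A$ under $\P^x$.

Now let $y\in O\setminus\{x\}$. Under $\P^y$, the processes $Gp(B_t)$ and $G(x,B_t)$ are finite and continuous on $[0,\theta]$. So they agree at time $T_\ell$, and $T_\ell>0$ if $y\in D_\ell$. It follows that
\[
Gp(y)\ge\E^y\,Gp(B_{T_\ell})=\E^y\,G(B_{T_\ell},x)=\E^x\,G(B_{T_\ell},y).
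\]
Integration in $y$ gives $\E^x(\theta-T_A)\ge\E^x(\theta-T_\ell)$. Thus $T_\ell=T_A$ under $\P^x$. The occupation measure has density $G(x,\cdot)-Gp$, which proves the last assertion.
\end{proof}

As in \cite{GKL17}, let $\SMT(\mu,\nu)$ be the set of subharmonic martingale plans, that is, of couplings $\pi$ of $\mu$ and $\nu$ whose disintegration satisfies $\pi_x\in\cJ_x$ for $\mu$-a.e.\ $x$.

\begin{proposition}\label{choquet}
Every $\pi\in\SMT(\mu,\nu)$ has a representation
\begin{equation}\label{rep}
\pi=\int_{\cE}\delta_x\otimes p\;d\Lambda(x,p)
\end{equation}
with a probability measure $\Lambda$. The set $\SMT(\mu,\nu)$ is compact, and it is the set of laws of $(B_0,B_\tau)$ with $\tau\in\cT(\mu,\nu)$. In particular, \eqref{opt} has a solution.
\end{proposition}

\begin{proof}
A probability $\pi$ on $Q\times Q$ has its conditional laws in the sets $\cJ_x$ if and only if
\[
\int f(x)\,\big(Gh(y)-Gh(x)\big)\,d\pi(x,y)\le0\quad\text{for all nonnegative }f\in C(Q),\ h\in C_c(O).
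\]
These probabilities form a compact metrizable convex set. An extreme point of it has a Dirac first marginal, since otherwise it could be split according to the value of $x$. It is therefore of the form $\delta_x\otimes p$ with $(x,p)\in\cE$. Choquet's theorem gives \eqref{rep}, and the compactness of $\SMT(\mu,\nu)$ is clear.

If $\tau\in\cT(\mu,\nu)$, then $B_{t\wedge\tau}=\E[B_\tau|\cF_t]\in Q$. So $\tau<\theta$, and the law of $(B_0,B_\tau)$ lies in $\SMT(\mu,\nu)$. Conversely, given \eqref{rep}, draw $\ell=(x,p)$ from the conditional law $\Lambda_x$ at $x=B_0$. Stop at once if $p=\delta_x$, and at $T_\ell$ otherwise. By Lemma \ref{rule}, $(B_0,B_\tau)\sim\pi$.
\end{proof}

Call $q\in\cJ_x$ \emph{pure} if $q=\delta_x$, or if $q=(1-b)\delta_x+bp$ for some $b\in(0,1]$ and some exit rule $(x,p)$. Call a plan $\pi$ pure if $\pi_x$ is pure for $\mu$-a.e.\ $x$. If we remove the atom at $x$ from an element of $\cJ_x\setminus\{\delta_x\}$ and normalize, we remain in $\cJ_x$. Since $p$ is extreme and $p(\{x\})=0$, we deduce:
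\begin{equation}\label{face}
\parbox{0.8\textwidth}{if a mixture of elements of $\cJ_x$ lies in the segment $[\delta_x,p]$, then almost all of its components lie in that segment.}
\end{equation}

\begin{proposition}\label{pure}
If every optimal plan is pure, then \eqref{opt} has exactly one solution, and it is of barrier type.
\end{proposition}

\begin{proof}
Let $\pi^1,\pi^2$ be optimal. Their average is optimal, hence pure. By \eqref{face}, we may write $\pi^i_x=(1-b_i(x))\delta_x+b_i(x)p_x$, with the same exit rule $(x,p_x)$ wherever $b_1+b_2>0$. Put $m=(b_1-b_2)\mu$. The two plans have the same second marginal, so $m=\int p_x\,dm(x)$. Then $|m|\le\int p_x\,d|m|(x)$, and equality holds because the masses agree. Integrating $|y|^2$, and using that $p_x$ has barycenter $x$, we get
\[
\iint|y-x|^2\,dp_x(y)\,d|m|(x)=0 .
\]
Hence $m=0$. So there is only one optimal plan, say $\pi_x=(1-b(x))\delta_x+b(x)p_x$.

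Let $\tau$ be optimal, and condition on $B_0=x$. Since points are polar, $\{\tau=0\}=\{B_\tau=x\}$ almost surely. Thus $\{\tau>0\}$ has probability $b(x)$. This event belongs to $\cF_0$, so it is independent of the path. Suppose $b(x)>0$ and put $\ell=(x,p_x)$. On $\{\tau>0\}$ we have $B_\tau\notin D_\ell$, and so $\tau\ge T_\ell$. On the other hand,
\[
\E^x[\tau]=\frac{b(x)}d\int|y-x|^2\,dp_x(y)=b(x)\,\E^x[T_\ell]=\E^x[T_\ell\,;\,\tau>0].
\]
Therefore $\tau=T_\ell$ on $\{\tau>0\}$. This determines the law of $(B,\tau)$, and it gives \eqref{barrier} with $R=\{(x,y)\mid b(x)>0,\ y\notin D_{(x,p_x)}\}$.
\end{proof}

\section{A monotonicity principle for exit rules}\label{s:mono}

From now on we minimize the cost
\[
c(a,z)=s\,|a-z|^\alpha,
\]
where $s=1$ for the minimization problem and $s=-1$ for the maximization problem. The \emph{gain function} of an exit rule $\ell$ is
\[
W_\ell(a,z)=\E^z\,c(a,B_{T_\ell})-c(a,z),\qquad a,z\in O .
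\]
It is the extra cost incurred when a particle that started at $a$, and is now at $z$, continues according to $\ell$.

The next result is a variant of the monotonicity principle of \cite{BCH}. Instead of comparing a stopped particle with a moving one, it exchanges the futures of two moving particles. As in \cite{BJ}, we use a consequence of Kellerer's duality theorem \cite[Proposition 2.1]{BGMS}: if $\Lambda$ is a probability on a Polish space $X$, and a Borel set $N\subset X\times X$ is null for every coupling of $\Lambda$ with itself, then there is a Borel set $\Gamma_0$ with $\Lambda(\Gamma_0)=1$ and $(\Gamma_0\times\Gamma_0)\cap N=\emptyset$.

\begin{proposition}[Monotonicity principle]\label{mono}
Let $\Lambda$ represent an optimal plan as in \eqref{rep}. There is a Borel set $\Gamma$ of exit rules such that $\Lambda$ is carried by $\Gamma\cup\{(x,\delta_x)\mid x\in Q\}$ and, for all $\ell=(x,p)$ and $\ell'=(x',p')$ in $\Gamma$,
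\begin{equation}\label{swap}
W_\ell(x,z)+W_{\ell'}(x',z)\le W_\ell(x',z)+W_{\ell'}(x,z)\qquad\text{for Lebesgue-a.e. }z\in D_\ell\cap D_{\ell'} .
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be the compact space of pairs $(x,p)$ with $p\in\cJ_x$. Let $N$ be the set of $((x,p),(x',p'))\in X^2$ for which there exist $q\in\cJ_x$ and $q'\in\cJ_{x'}$ with
\[
q+q'=p+p',\qquad \int c(x,\cdot)\,d(q-p)+\int c(x',\cdot)\,d(q'-p')<0 .
\]
As a projection of a $\sigma$-compact set, $N$ is Borel. By the Jankov--von Neumann theorem we can select $(q,q')$ measurably on $N$. Put $(q,q')=(p,p')$ off $N$. If a coupling $\gamma$ of $\Lambda$ with itself charged $N$, then $\frac12\int(\delta_x\otimes q+\delta_{x'}\otimes q')\,d\gamma$ would be a strictly cheaper element of $\SMT(\mu,\nu)$. So we obtain $\Gamma_0$ as above. Let $\Gamma$ be the set of exit rules in $\Gamma_0$.

Suppose that $\ell,\ell'\in\Gamma$ violate \eqref{swap} on a set $A\subset D_\ell\cap D_{\ell'}$ of positive measure. Let $\zeta$ be an independent exponential time, and put
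\[
\lambda=\P^x(B_\zeta\in\cdot\,,\ \zeta<T_\ell),\qquad\lambda'=\P^{x'}(B_\zeta\in\cdot\,,\ \zeta<T_{\ell'}).
\]
By Lemma \ref{rule}, $m=(\lambda\wedge\lambda')|_A$ is not zero. Modify the rule $\ell$ as follows: if $\zeta<T_\ell$, then with probability $\frac{dm}{d\lambda}(B_\zeta)$ the particle switches at time $\zeta$ to the domain $D_{\ell'}$. Modify $\ell'$ symmetrically. If $P(z,\cdot)$ and $P'(z,\cdot)$ are the laws of $B_{T_\ell}$ and $B_{T_{\ell'}}$ under $\P^z$, the new terminal laws are
\[
q=p-mP+mP',\qquad q'=p'-mP'+mP .
\]
Their sum is $p+p'$, so both are carried by $Q$. Hence $q\in\cJ_x$ and $q'\in\cJ_{x'}$. The change in cost is
\[
\int\big[W_{\ell'}(x,z)-W_\ell(x,z)+W_\ell(x',z)-W_{\ell'}(x',z)\big]\,dm(z)<0 .
\]
Thus $(\ell,\ell')\in N$, a contradiction.
\end{proof}

\section{Variational lemmas}\label{s:var}

We shall expand \eqref{swap} in $x'-x$, first to order one and then to order two.

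\begin{lemma}\label{diff}
Let $j=1$ and assume $d\ge3$ or $\alpha\ge1$; or let $j=2$ and assume that $\alpha>2$, or that $d\ge3$ and $\alpha>1$. Then $W_\ell(\cdot,z)$ is of class $C^j$ on $O\setminus\{z\}$, and its derivatives are obtained by differentiating under the expectation. For each $r>0$, the derivatives of order at most $j$ are bounded and equicontinuous on $\{a\in Q\mid|a-z|\ge r\}$, uniformly in $\ell$ and $z$.
\end{lemma}

\begin{proof}
Put $c_\eta(a,y)=\chi(|a-y|/\eta)\,c(a,y)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. The hypotheses say that $|a-y|^{\alpha-j}=o(G(a,y))$ as $y\to a$. So for $i\le j$, small $\eta$, and $a$ in a compact subset of $O$,
\[
|\nabla_a^i(c-c_\eta)(a,y)|\le C|a-y|^{\alpha-i}\,1_{\{|a-y|\le\eta\}}\le\eps(\eta)\,G(a,y),\qquad y\neq a,
\]
where $\eps(\eta)\to0$ as $\eta\to0$. Moreover $\E^zG(a,B_{T_\ell})\le G(a,z)\le C_r$ if $|a-z|\geq r$. Thus the smooth functions $a\mapsto\E^zc_\eta(a,B_{T_\ell})$ converge in $C^j$ away from $z$, uniformly in $\ell$ and $z$. For fixed $\eta$, their derivatives of each order are bounded independently of $\ell$ and $z$. The lemma follows.
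\end{proof}

For an exit rule $\ell$ at $x$ and for $z\ne x$, define, whenever Lemma \ref{diff} applies,
\[
v_\ell(z)=\nabla_aW_\ell(a,z)\big|_{a=x},\qquad M_\ell(z)=\nabla_a^2W_\ell(a,z)\big|_{a=x}.
\]
The zeros of $v_\ell$ in $D_\ell$ are the points where $T_\ell$ violates \eqref{twist}. Each entry of $v_\ell$ or $M_\ell$ has the form
\begin{equation}\label{phi}
\phi(z)=\E^z\,g(B_T)-g(z),\qquad T=T_\ell,
\end{equation}
with $g$ smooth away from $x$. The next two lemmas are about such functions.

\begin{lemma}\label{density}
Let $y\in D_\ell$. Suppose that $g$ is continuous at $y$ and that $\E^y|g(B_T)|<\infty$. Then for each $\eps>0$ the set $\{z\in D_\ell\mid|\phi(z)-\phi(y)|<\eps\}$ has Lebesgue density one at $y$.
\end{lemma}

\begin{proof}
Let $\sigma_r$ be the exit time from $\beta(y,r)$. Under $\P^y$, the event $\{\sigma_r<T\}$ has probability tending to one as $r\to0$. On it, $B_{\sigma_r}\in D_\ell$ and
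\[
\phi(B_{\sigma_r})=\E^y[g(B_T)|\cF_{\sigma_r}]-g(B_{\sigma_r}).
\]
The right side tends to $\phi(y)$ in probability, by backward martingale convergence and the zero--one law. Since $B_{\sigma_r}$ is uniform on the sphere, the set in question fills a fraction of $\partial\beta(y,r)$ that tends to one. Integrate in $r$.
\end{proof}

The complement of $D_\ell$ may accumulate at $y$, and then $\phi$ need not even be continuous at $y$. At its zeros, however, $\phi$ behaves well.

\begin{lemma}\label{lip}
Let $y\in D_\ell$. Suppose that $g$ is bounded on $\overline O$ and of class $C^2$ near $y$. If $\phi(y)=0$, there is a constant $L$ such that $|\phi(z)|\le L|z-y|$ for all $z\in O$.
\end{lemma}

\begin{proof}
Fix a small $r_0$ and put $r_n=2^{-n}r_0$ and $\beta_n=\beta(y,r_n)$. Let $\sigma_n$ be the exit time from $\beta_n$, and let $\omega_n$ be the uniform probability on $\partial\beta_n$. Set
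\[
A_n=\sup_{\overline{\beta_n}}|\phi|,\qquad\kappa_n=\int\P^z(T\le\sigma_n)\,d\omega_{n+1}(z).
\]
Constants below do not depend on $n$.

\emph{Step 1: $\sum_n\kappa_n<\infty$.} This is a form of Wiener's test. Let $E_n\in\cF_{\sigma_n}$ be the event that the path shifted by $\sigma_{n+1}$ satisfies $T\le\sigma_n$. The Poisson kernel of $\beta_{n+1}$ is bounded below on $\overline{\beta_{n+2}}$, so $\P^y(E_n|\cF_{\sigma_{n+2}})\ge c_0\kappa_n$ for a constant $c_0\in(0,1)$. On $\{T>\sigma_N\}$, no $E_n$ with $n\ge N$ occurs. Successive conditioning gives
\[
\P^y(T>\sigma_N)\le\prod_{k\ge0}(1-c_0\kappa_{N+2k}).
\]
The left side is positive for all large $N$. Taking two consecutive values of $N$ proves the claim.

\emph{Step 2: harmonic approximation.} By the strong Markov property and It\^o's formula,
\begin{equation}\label{local}
\phi(z)=\E^z[\phi(B_{\sigma_n})\,;\,\sigma_n<T]+O(r_n^2),\qquad z\in\beta_n .
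\end{equation}
The function $h_n(z)=\E^z\phi(B_{\sigma_n})$ is harmonic in $\beta_n$. By \eqref{local}, $h_n(y)\to\phi(y)=0$, and
\[
\int|\phi-h_n|\,d\omega_{n+1}\le\eps_n:=\kappa_nA_n+Cr_n^2 .
\]
In $\beta_{n+1}$, the difference $h_{n+1}-h_n$ is the Poisson integral of $\phi-h_n$. Hence
\[
|h_{n+1}(y)-h_n(y)|\le\eps_n,\qquad|\nabla(h_{n+1}-h_n)|\le C\eps_n/r_n\quad\text{on }\overline{\beta_{n+2}} .
\]
We sum the first estimate over the indices $j\ge n$, and the second over $j<n$. This gives
\begin{equation}\label{hn}
\sup_{\overline{\beta_{n+1}}}|h_n|\le\sum_{j\ge n}\eps_j+Cr_n\Big(1+\sum_{j<n}\frac{\eps_j}{r_j}\Big).
\end{equation}

\emph{Step 3: iteration.} By \eqref{local} in $\beta_{n+1}$ and the upper bound for the Poisson kernel,
\[
A_{n+2}\le C\int|\phi|\,d\omega_{n+1}+Cr_n^2\le C\sup_{\overline{\beta_{n+1}}}|h_n|+C\eps_n .
\]
Put $a_n=A_n/r_n$. Insert \eqref{hn} and use $A_j\le A_n$ for $j\ge n$ to obtain
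\[
a_{n+2}\le C+C\sum_{j<n}\kappa_ja_j+Ca_n\sum_{j\ge n}\kappa_j .
\]
Choose $N$ with $C\sum_{j\ge N}\kappa_j\le\frac12$. Then $a_{n+2}\le C'+\frac12\max_{j\le n}a_j$ for all $n\ge N$, so $(a_n)$ is bounded. Since $\phi$ is bounded, the lemma follows.
\end{proof}

We now use the form of the cost. Part (a) of the next lemma verifies the twist condition; for $\alpha=1$ this is an observation of Lim, recorded in \cite{GKP1}. Part (b) is the substitute for it when $\alpha>1$.

\begin{lemma}\label{key}
Let $\ell$ be an exit rule at $x$, and let $y\in D_\ell\setminus\{x\}$.
\begin{enumerate}[\rm(a)]
\item If $\alpha=1$, or if $d\ge3$ and $\alpha<1$, then $v_\ell(y)\ne0$.
\item If $d\ge3$, $\alpha>1$ and $s(\alpha-2)<0$, then $M_\ell(y)$ is negative definite on the hyperplane $(y-x)^\perp$. If $d=2$, $s=-1$ and $\alpha\ge3$, it is negative definite on $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
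Translate so that $x=0$, and write $T=T_\ell$.

(a) We have $\nabla_ac(0,z)=-s\alpha F(z)$, where $F(z)=|z|^{\alpha-2}z$. The function $|z|^{\alpha-1}$ is superharmonic, because $2-d\le\alpha-1\le0$. If $v_\ell(y)=0$, then
\[
|y|^{\alpha-1}=\E^y\Big[F(B_T)\cdot\frac y{|y|}\Big]\le\E^y|B_T|^{\alpha-1}\le|y|^{\alpha-1}.
\]
Equality forces $B_T\in\R y$ almost surely. But $\E^y\operatorname{dist}(B_T,\R y)^2=(d-1)\,\E^yT>0$.

(b) For a unit vector $\xi$, put
\[
g(z)=\xi\cdot\nabla_a^2c(0,z)\,\xi=s\alpha|z|^{\alpha-2}\Big(1+(\alpha-2)\frac{(\xi\cdot z)^2}{|z|^2}\Big).
\]
In the first case, take $\xi\perp y$ and $u(z)=s\alpha|z|^{\alpha-2}$. Then $g\le u$ and $g(y)=u(y)$. Since $\alpha+d>4$,
\[
\Delta u=s\alpha(\alpha-2)(\alpha+d-4)|z|^{\alpha-4}<0\qquad(z\ne0).
\]
In the second case, take any $\xi$ and $u=g$. Then $\Delta u=-\alpha^2\,\partial_\xi^2|z|^{\alpha-2}$, which is negative off the line $\R\xi$ because $\alpha-2\ge1$.

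In both cases $u$ is bounded below near the origin, which is polar, so $u$ extends to a superharmonic function on $\R^d$. Let $\sigma$ be the exit time from a small ball about $y$. As $T>0$,
\[
\E^yg(B_T)\le\E^yu(B_T)\le\E^yu(B_{T\wedge\sigma})=u(y)+\frac12\,\E^y\!\int_0^{T\wedge\sigma}\!\Delta u(B_t)\,dt<g(y).
\]
This says that $\xi\cdot M_\ell(y)\xi<0$.
\end{proof}

\begin{remark}\label{notwist}
Condition \eqref{twist} fails for $1<\alpha\ne2$ in every dimension $d\geq2$. Indeed, $\Delta F_1$ has the sign of $(\alpha-2)z_1$. Start at $e_1$. Stopping on a small sphere about $e_1$ gives $\E F_1(B_\tau)-1$ the sign of $\alpha-2$. Alternatively, run until $|B_t|=L$, at which time the expectation of $F_1$ is $L^{\alpha-2}$. Then let the paths that are in $\{z_1<0\}$ continue until they leave $\{z_1<0,\ L/2<|z|<2L\}$. By scaling, this adds a term of order $L^{\alpha-1}$ with the sign of $2-\alpha$, which dominates for large $L$. The other components of $F$ have mean zero by symmetry. So a mixture of the two stopping times satisfies $\E F(B_\tau)=F(e_1)$.
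\end{remark}

\section{The optimal stopping problem for general marginals}\label{s:gen}

In this section $d\ge3$ or $\alpha\ge1$, and $\Gamma$ is a set of exit rules satisfying \eqref{swap}. We write $\Gamma_x$ for the set of its rules at $x$. The aim is to show that $\Gamma_x$ has at most one element, for most $x$. We use the following criterion.

\begin{lemma}\label{same}
Let $\ell,\ell'$ be exit rules at $x$, and let $\Xi$ be a finite set of vectors. Suppose that $\xi\cdot v_\ell=\xi\cdot v_{\ell'}$ a.e.\ on $D_\ell\cap D_{\ell'}$ for each $\xi\in\Xi$. Suppose also that
\[
Z_\ell(\Xi)=\{y\in D_\ell\setminus\{x\}\mid\xi\cdot v_\ell(y)=0\text{ for all }\xi\in\Xi\}
\]
and $Z_{\ell'}(\Xi)$ are polar. Then $\ell=\ell'$.
\end{lemma}

\begin{proof}
Write $T,T'$ for the two exit times. Take $y\in(D_\ell\cap D_{\ell'})\setminus\{x\}$ and $\xi\in\Xi$, and put $g=\xi\cdot\nabla_ac(x,\cdot)$. Under $\P^y$, the Brownian martingale $N_t=\E^y[g(B_T)-g(B_{T'})|\cF_t]$ has a continuous version. For each $t>0$, the law of $B_t$ is absolutely continuous, so
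\[
N_t=\xi\cdot(v_\ell-v_{\ell'})(B_t)=0\quad\text{almost surely on }\{t<T\wedge T'\}.
\]
Since $T\wedge T'>0$, continuity gives $N_{T\wedge T'}=0$. On $\{T'<T\}$, this random variable equals $\xi\cdot v_\ell(B_{T'})$. Hence $B_{T'}\in Z_\ell(\Xi)$ almost surely on $\{T'<T\}$, and this event is null. By symmetry, $T=T'$ under $\P^y$. The Markov property at times $t\downarrow0$ shows that $T=T'$ under $\P^x$ as well, so $\ell=\ell'$.
\end{proof}

The first hypothesis of Lemma \ref{same} comes from the expansion of \eqref{swap} to order one. This step plays the part of the almost everywhere differentiability of the value function in \cite{GKP1}.

\begin{proposition}\label{first}
There are countably many compact sets $\Sigma_n\subset Q$ and vectors $b_n\in\R^d$ with
\begin{equation}\label{cone}
|b_n\cdot(x'-x)|\le|x'-x|\qquad\text{for all }x,x'\in\Sigma_n ,
\end{equation}
and with the following property. If $\ell_1,\ell_2\in\Gamma_x$, $\xi\in\R^d$, and $\xi\cdot v_{\ell_1}\ne\xi\cdot v_{\ell_2}$ on a subset of $D_{\ell_1}\cap D_{\ell_2}$ of positive measure, then there is an $n$ such that $x\in\Sigma_n$ and $|b_n\cdot\xi|>|\xi|$.
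\end{proposition}

\begin{proof}
Fix rational vectors $w_1,w_2$, rational numbers $\eta,r>0$, and a ball $\beta$ with rational center and radius. Let $\Sigma$ be the set of $x$ for which there are $\ell_1,\ell_2\in\Gamma_x$ such that
\[
A=\{z\in D_{\ell_1}\cap D_{\ell_2}\mid|z-x|>r,\ |v_{\ell_i}(z)-w_i|<\eta\text{ for }i=1,2\}
\]
fills more than half of $\beta$. By the Lebesgue density theorem, each $x$ as in the statement lies in such a set $\Sigma$, for parameters that satisfy $|(w_1-w_2)\cdot\xi|>3\eta|\xi|$.

Let $x,x'\in\Sigma$, with corresponding data $\ell_i,A$ and $\ell_i',A'$, and put $h=x'-x$. The set $A\cap A'$ has positive measure. So it contains a point $z$ at which \eqref{swap} holds for both pairs $(\ell_1,\ell_2')$ and $(\ell_2,\ell_1')$. For the first pair, Lemma \ref{diff} gives
\[
0\le\big(v_{\ell_1}(z)-v_{\ell_2'}(z)\big)\cdot h+o(|h|)\le(w_1-w_2)\cdot h+2\eta|h|+o(|h|),
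\]
with an error that is uniform once $r$ is fixed. The second pair gives the same inequality with $w_1$ and $w_2$ exchanged. Hence $|(w_1-w_2)\cdot h|\le3\eta|h|$ when $|h|\le\delta(\eta,r)$. Cut $\Sigma$ into finitely many pieces of diameter at most $\delta(\eta,r)$, take their closures, and assign to each the vector $(w_1-w_2)/(3\eta)$.
\end{proof}

The second hypothesis of Lemma \ref{same} comes from the expansion to order two. We show that the zeros of the functions $v_\ell$ lie on countably many Lipschitz graphs. Deducing such a graph property from monotonicity is an idea that goes back to Minty; it was used in classical optimal transport by McCann, Pass and Warren \cite{MPW}. Put
\[
Z_\ell=\{y\in D_\ell\setminus\{x\}\mid v_\ell(y)=0\}.
\]

\begin{proposition}\label{second}
Assume the hypotheses of Lemma \ref{key}\,{\rm(b)}, and let $k=\min(d,3)$. For $\cH^k$-almost every $x$, the set $Z_\ell$ is polar for all $\ell\in\Gamma_x$.
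\end{proposition}

\begin{proof}
Fix a countable dense family of linear subspaces $\Pi\subset\R^d$ of dimension $d+2-k$. These are hyperplanes if $d\ge3$, and $\Pi=\R^2$ if $d=2$. For an integer $n\geq1$, let $S(\Pi,n)$ be the set of pairs $(x,y)$ for which there is $\ell\in\Gamma_x$ such that $y\in Z_\ell$ and:
\begin{enumerate}[(1)]
\item $|y-x|\ge4/n$, and $|v_\ell(z)|\le n|z-y|$ for all $z\in O\setminus\{x\}$;
\item for every $r\le1/n$, the set
\[
U=\{z\in D_\ell\setminus\{x\}\mid\xi\cdot M_\ell(z)\xi\le-|\xi|^2/n\text{ for all }\xi\in\Pi\}
\]
fills at least the fraction $1-2^{-d-1}$ of $\beta(y,r)$.
\end{enumerate}
Every pair $(x,y)$ with $y\in Z_\ell$ for some $\ell\in\Gamma_x$ lies in one of these countably many sets. Indeed, (1) holds for large $n$ by Lemma \ref{lip}, since $\nabla_ac$ is bounded on $O\times\overline O$ when $\alpha>1$. Condition (2) holds for a suitable $\Pi$ and large $n$, by Lemmas \ref{key}\,(b) and \ref{density}.

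Take $(x,y),(x',y')\in S(\Pi,n)$, with data $\ell,U$ and $\ell',U'$. Put $h=x'-x$, and suppose that $|h|\le1/n$ and $|y-y'|<r\le1/(2n)$. Since $\beta(y,r)\subset\beta(y',2r)$, the complement of $U\cap U'$ fills at most the fraction $(1+2^d)2^{-d-1}<1$ of $\beta(y,r)$. So \eqref{swap} holds at some $z\in U\cap U'\cap\beta(y,r)$. This point is at distance at least $2/n$ from the segment $[x,x']$. Taylor's formula and Lemma \ref{diff} give
\[
0\le\big(v_\ell(z)-v_{\ell'}(z)\big)\cdot h+\tfrac12\,h\cdot\big(M_\ell(z)+M_{\ell'}(z)\big)h+o(|h|^2),
\]
where the error is uniform once $n$ is fixed. By (1), the first term is at most $3nr|h|$. Let $h^\perp$ be the projection of $h$ on $\Pi^\perp$. By (2) and the bound on the Hessians, the second term is at most $-|h|^2/n+C_n|h||h^\perp|$. For $|h|\le\delta_n$ we may absorb the error. Letting $r\downarrow|y-y'|$, we obtain
\begin{equation}\label{graph}
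|x-x'|\le C_n'\,\big(|y-y'|+|x^\perp-x'^\perp|\big).
\end{equation}

Cut $S(\Pi,n)$ into finitely many pieces, each so small that \eqref{graph} holds for all its pairs of points. On a given piece, $x=f(x^\perp,y)$, where $f$ is a Lipschitz map into $\R^d$ defined on a compact set $K\subset\Pi^\perp\times\R^d$. The space $\Pi^\perp\times\R^d$ has dimension $(d-2)+k$. Eilenberg's coarea inequality \cite[2.10.25]{Fe} therefore gives
\[
\int^*\cH^{d-2}\big(f^{-1}(x)\big)\,d\cH^k(x)\le C\,(\operatorname{Lip}f)^k\,\cH^{d-2+k}(K)<\infty .
\]
For $\cH^k$-a.e.\ $x$, the projection of $f^{-1}(x)$ on the $y$ variable is thus a compact set of finite $\cH^{d-2}$ measure, hence polar. As the piece varies, these countably many sets cover $Z_\ell$ for every $\ell\in\Gamma_x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\pi$ be an optimal plan, and take $\Lambda$ and $\Gamma$ from Propositions \ref{choquet} and \ref{mono}. If $|b_n|>1$, then \eqref{cone} shows that $\Sigma_n$ is a Lipschitz graph over a bounded subset of $b_n^\perp$. So it has finite $\cH^{d-1}$ measure, and it is $\mu$-null. By Proposition \ref{first}, for $\mu$-a.e.\ $x$, any two rules $\ell,\ell'\in\Gamma_x$ satisfy $v_\ell=v_{\ell'}$ a.e.\ on $D_\ell\cap D_{\ell'}$.

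If $\alpha\le1$, the sets $Z_\ell$ are empty by Lemma \ref{key}\,(a). In all the other cases of the theorem, Proposition \ref{second} applies. Its exceptional set is Lebesgue-null if $d\le3$ and $\cH^{d-1}$-null if $d\ge4$, so it is $\mu$-null.

Lemma \ref{same}, with $\Xi$ a basis of $\R^d$, now shows that $\Gamma_x$ has at most one element for $\mu$-a.e.\ $x$. By \eqref{rep}, $\pi$ is pure. Proposition \ref{pure} completes the proof.
\end{proof}

\begin{remark}\label{open}
For $d\ge3$, Proposition \ref{first} and Lemma \ref{same} hold for all $\alpha$ and both signs $s$. To settle the remaining cases, it would suffice to know that the sets $Z_\ell$, $\ell\in\Gamma_x$, are polar for almost every $x$. But when $\alpha>1$ and $s(\alpha-2)>0$, the matrix $M_\ell(y)$ is positive definite on $(y-x)^\perp$, and our argument does not give \eqref{graph}.
\end{remark}

\section{The optimal stopping problem for symmetric marginals}\label{s:sym}

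Symmetry gives another way to locate the zeros of $v_\ell$. The symmetrization and the reflection used below are ideas of \cite{GKL17}. With two independent reflections, they confine the zeros to a subspace of codimension two.

\begin{proof}[\bf Proof of Theorem \ref{sym}]
The group $O(3)$ acts on plans, and on $\cE$ by $k(x,p)=(kx,k_\#p)$. For an exit rule we have $D_{k\ell}=kD_\ell$ and $v_{k\ell}(kz)=kv_\ell(z)$. Let $\pi$ be optimal, and let $\Lambda^0=\int\Lambda^0_x\,d\mu(x)$ represent it. With $dk$ the Haar probability, put
\[
\Lambda_x=\int k_\#\Lambda^0_{k^{-1}x}\,dk,\qquad\Lambda=\int\Lambda_x\,d\mu(x).
\]
Then $\Lambda$ represents the optimal plan $\bar\pi=\int k\pi\,dk$, and $\Lambda_x$ is invariant under the stabilizer of $x$. Let $\Gamma$ be given by Proposition \ref{mono} for $\Lambda$.

Write $x=(\bar x,\tilde x)\in\R^3\times\R^{d-3}$, and put $\xi_i(x)=(e_i\times\bar x,0)$ for $i=1,2$. These two vectors are independent when $x_3\ne0$. By invariance and the hypothesis on $\mu$, this holds $\mu$-a.e. The field $\xi_i$ generates the rotations about $e_i$. By \eqref{cone}, the Borel set
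\[
\{x\in\Sigma_n\mid|b_n\cdot\xi_i(x)|>|\xi_i(x)|\}
\]
meets each orbit of these rotations in isolated points. Averaging over the rotations shows that it is $\mu$-null. So by Proposition \ref{first}, for $\mu$-a.e.\ $x$,
\begin{equation}\label{agree}
\xi_i(x)\cdot v_\ell=\xi_i(x)\cdot v_{\ell'}\ \text{ a.e. on }D_\ell\cap D_{\ell'},\qquad\ell,\ell'\in\Gamma_x,\ i=1,2 .
\end{equation}

Fix a $\mu$-typical $x$, and let $H_i=\xi_i(x)^\perp$. The reflection across $H_i$ belongs to $O(3)$ and fixes $x$. So $\Lambda_x$-almost every exit rule $\ell$ lies in $\Gamma_x$ together with its two mirror images. We claim that, for such $\ell$,
\begin{equation}\label{off}
\xi_i(x)\cdot v_\ell\ne0\quad\text{on }D_\ell\setminus H_i .
\end{equation}

Drop the index $i$, put $\phi=\xi\cdot v_\ell$, and let $\ell^*$ be the mirror image of $\ell$. If $y\in D_\ell\cap H$ and $y\ne x$, then $y\in D_{\ell^*}$ and $\xi\cdot v_{\ell^*}(y)=-\phi(y)$. But \eqref{agree} and Lemma \ref{density} give $\xi\cdot v_{\ell^*}(y)=\phi(y)$. Hence $\phi(y)=0$.

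Now let $z\in D_\ell\setminus H$ and $\sigma=T_\ell\wedge T_H$. The function $\phi$ has the form \eqref{phi} with $g=\xi\cdot\nabla_ac(x,\cdot)$, and
\[
\Delta g(w)=-s\alpha(\alpha-2)(\alpha+d-2)\,|w-x|^{\alpha-4}\,\xi\cdot(w-x).
\]
Since $\phi(B_\sigma)=0$ almost surely on $\{\sigma<T_\ell\}$, the strong Markov property gives
\[
\phi(z)=\E^zg(B_\sigma)-g(z)=\frac12\,\E^z\!\int_0^\sigma\Delta g(B_t)\,dt .
\]
The last equality follows by applying It\^o's formula with the cutoff of Lemma \ref{diff} and letting $\eta\to0$; here we use that $|w-x|^{\alpha-3}$ is locally integrable for $d\geq3$, and that $G(z,\cdot)$ is bounded near $x$. On each side of $H$, the function $\Delta g$ has a strict sign. As $\sigma>0$, we get \eqref{off}.

With $\Xi=\{\xi_1(x),\xi_2(x)\}$, it follows that $Z_\ell(\Xi)\subset H_1\cap H_2$, which is polar. By \eqref{agree} and Lemma \ref{same}, $\Lambda_x$ is carried by $(x,\delta_x)$ and at most one exit rule. Thus $\bar\pi_x=\int k_\#\pi_{k^{-1}x}\,dk$ is pure for $\mu$-a.e.\ $x$. By \eqref{face}, $\pi_{k^{-1}x}$ is pure for almost every $(k,x)$. Since $\mu$ is invariant, $\pi$ is pure, and Proposition \ref{pure} applies.
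\end{proof}

With only one reflection, the zeros may fill part of a hyperplane, which is not polar. The counterexample uses this.

\begin{proof}[\bf Proof of Theorem \ref{counter}]
In this proof, $\theta$ and $G$ refer to the ball $\beta(0,4)$. Put
\[
\kappa(r)=\tfrac s2\,\alpha(\alpha+d-2)\,r^{\alpha-2},
\]
which is strictly monotone. Let $\epsilon=1$ if $\kappa$ decreases, and $\epsilon=-1$ if it increases. For a point $x=(\bar x,0)\in\R^2\times\R^{d-2}$ of the unit circle $C$, the set
\[
I_x=\{(\epsilon t\bar x,w)\mid2\le t\le3,\ |w|\le1\}\subset\beta(0,4)
\]
has nonempty interior in a hyperplane, so it is not polar. Define $\tau^*$ by tossing a fair coin: on heads stop at $\theta\wedge T_{I_{B_0}}$, and on tails stop at $\theta$. This stopping time is randomized. The law $\nu$ of $B_{\tau^*}$ is $O(2)$-invariant, and its support is compact and disjoint from $C$.

Every $\tau\in\cT(\mu,\nu)$ satisfies $\tau\le\theta$, because $B_{t\wedge\tau}=\E[B_\tau|\cF_t]$ stays in the closed ball. Hence
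\[
\E\,c(B_0,B_\tau)=\E\,c(B_0,B_\theta)-\E\,W(B_0,B_\tau)\ge\E\,c(B_0,B_\theta)-\int\max_{x\in C}W(x,y)\,d\nu(y),
\]
where
\[
W(x,y)=\E^yc(x,B_\theta)-c(x,y)=\int G(y,z)\,\kappa(|x-z|)\,dz .
\]
We check that $\tau^*$ attains this bound. Let $x\ne x'$ be points of $C$, and let $z\mapsto z^*$ be the reflection that exchanges them. It preserves the ball. Suppose $|x-y|\le|x'-y|$. On the half-space $H^+$ of points closer to $x$, we have $G(y,z)\ge G(y,z^*)$, and
\[
W(x,y)-W(x',y)=\int_{H^+}\big(G(y,z)-G(y,z^*)\big)\big(\kappa(|x-z|)-\kappa(|x'-z|)\big)\,dz .
\]
So $W(\cdot,y)$ is maximized over $C$ at the point nearest to $y$ if $\epsilon=1$, and at the farthest point if $\epsilon=-1$. For $y\in I_x$, this point is $x$. For $|y|=4$, $W(\cdot,y)$ vanishes identically. Therefore $\tau^*$ is optimal.

Finally, let $\sigma$ be the exit time from $\beta(B_0,\frac12)$. By rotation invariance and the strong Markov property, $\sigma$ is independent of $B_0$ and of the path $(B_{\sigma+t})_{t\ge0}$. Replace the coin by the event that $\sigma$ exceeds its median. This gives a non-randomized stopping time with the same law of $(B_0,B_\tau)$, and so a second optimizer.
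\end{proof}

\end{document}
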